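\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Marcus Block Permanent Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Marcus's permanent-of-permanents conjecture for every block size
$k\ge12$ and any number of blocks: if a positive semidefinite matrix $A$ is
partitioned into $k\times k$ blocks $A_{ij}$, $1\le i,j\le m$, then
\[
\per A\ge\per\bigl((\per A_{ij})_{i,j=1}^m\bigr).
\]
The two sides agree only when $A$ is block diagonal or has a zero row. The outer
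permanent may be replaced by any normalized generalized matrix function. This
gives Lieb's permanental dominance conjecture for the wreath products
$S_k\wr\Gamma$ with $k\ge12$ and all characters inflated from $\Gamma$.
For smaller blocks we obtain two partial results, both uniform in $m$.
\end{abstract}

\section{Introduction and main results}

Write $[n]=\{1,\ldots,n\}$, and let $S_n$ be the symmetric group on $[n]$.
A complex $n\times n$ matrix $X=(x_{ij})$ has \emph{permanent}
\[
\per X=\sum_{\sigma\in S_n}\prod_{i=1}^n x_{i,\sigma(i)}.
\]
Throughout, $A$ is a Hermitian positive semidefinite matrix of order $mk$,
partitioned into $k\times k$ blocks $A_{ij}$ with $i,j\in[m]$. Its
\emph{matrix of block permanents} is $G=(G_{ij})$, where $G_{ij}=\per A_{ij}$.
The \emph{Schur power matrix} of $G$ is
\begin{equation}\label{eq:schur}
\Pi(G)=\Bigl(\prod_{i=1}^m G_{\pi(i),\pi'(i)}\Bigr)_{\pi,\pi'\in S_m}.
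\end{equation}
Both $G$ and $\Pi(G)$ are positive semidefinite. Let $\lambda(G)$ be the largest
eigenvalue of $\Pi(G)$. Every row of $\Pi(G)$ sums to $\per G$, so
$\lambda(G)\ge\per G$. Shchesnovich showed that this inequality can be strict
for a positive semidefinite matrix~\cite{shchesnovich}.

Marcus conjectured in 1965 that $\per A\ge\per G$~\cite{marcusminc}. This is
Conjecture~9 in Minc's catalogue~\cite{minc,cheonwanless}, whose
Conjectures~3 and~4 were recently settled by Lavi~\cite{lavimm,laviwang}.
It is also a case of Lieb's permanental dominance
conjecture~\cite{lieb,wanless}. Lieb proved it for $m=2$~\cite{lieb}, and
Djokovi\'c gave a second proof~\cite{djokovic}. Tubbenhauer has treated $m=3$,
$m=4$, and $m=5$ with $k\ge3$, and has a threshold result for larger numbers of
blocks~\cite{tubbenhauer}. For diagonal $2\times2$ blocks the assertion is
Chollet's conjecture, proved by Zhang~\cite{zhang}. To our knowledge, there was
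no block size $k\ge2$ for which Marcus's inequality was known for all $m$.

\begin{theorem}\label{thm:main}
For every $k\ge12$, every $m\ge1$, and every positive semidefinite matrix $A$ of
order $mk$,
\begin{equation}\label{eq:main}
\per A\ge\lambda(G)\ge\per G.
\end{equation}
If $A$ has a zero row, or if $A_{ij}=0$ for all $i\ne j$, the three quantities
are equal. In every other case $\per A>\lambda(G)$.
\end{theorem}

Let $\Gamma$ be a subgroup of $S_m$ and let $\chi$ be a character of $\Gamma$.
The principal submatrix of $\Pi(G)$ indexed by $\Gamma$ is, up to transposition,
the matrix of $\sum_{\sigma\in\Gamma}(\prod_iG_{i,\sigma(i)})\sigma$ in the
regular representation. That representation contains every irreducible one, so
for $k\ge12$ Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:lieb}
\frac1{\chi(1)}\sum_{\sigma\in\Gamma}\chi(\sigma)
\prod_{i=1}^m\per A_{i,\sigma(i)}\le\per A.
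\end{equation}
This is Lieb's conjecture for the subgroup $S_k\wr\Gamma$ of $S_{mk}$ and the
character inflated from $\chi$.

We do not settle Marcus's conjecture for $2\le k\le11$, but the next two
theorems give partial results there. Suppose that $A$ has no zero row, so that
every $G_{ii}$ is positive. Put $c_{ii}=0$, put
$c_{ij}=|G_{ij}|/\sqrt{G_{ii}G_{jj}}$ for $i\ne j$, and define
\begin{equation}\label{eq:parameters}
\Delta=\prod_{i=1}^mG_{ii},\qquad
r=\max_j\sum_{i=1}^mc_{ij},\qquad
s=\sum_{i,j=1}^mc_{ij}^2.
\end{equation}

\begin{theorem}\label{thm:bounds}
If $k\ge2$, $A$ has no zero row, and $r\le1/100$, then
\begin{equation}\label{eq:bounds}
\log\frac{\per A}{\Delta}\ge\Bigl(1+\frac1k\Bigr)(1-10\sqrt r)\,\frac s2,
\qquad
\log\frac{\lambda(G)}{\Delta}\le\frac1{1-r}\,\frac s2.
\end{equation}
In particular, $\per A>\lambda(G)$ whenever $0<r\le(16k)^{-2}$.
\end{theorem}

\begin{theorem}\label{thm:power}
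There is an absolute constant $K$ such that
$\lambda(G)/\Delta\le(\per A/\Delta)^K$ whenever $k\ge3$ and $A$ has no zero row.
\end{theorem}

The proof of Theorem~\ref{thm:main} is an induction on $m$. Deleting a block
lowers $\lambda(G)/\Delta$ by a factor of at most $1+r^2$. Unless $r$ is very
small, some set of blocks contributes more to $\per A$ than its deletion costs.
What remains is covered by Theorem~\ref{thm:bounds}. Its lower bound must have
no error term growing with $m$, and we obtain it by interpolating between
products of polynomials of different degrees.

The final comparison of two quadratic bounds follows the pattern
of~\cite{lavimm,laviwang}, although the estimates are different. Deleting a pair
of indices from a least counterexample and applying Lieb's inequality is a step
in Zhang's proof~\cite[Lemma~2.2]{zhang}. Section~2 collects the known inputs.
Sections~3 and~4 bound $\lambda(G)$ from above and $\per A$ from below, and
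Section~5 carries out the induction.

\section{Input identities and estimates}

Give $\mathbb C[z_1,\ldots,z_d]$ the inner product, linear in its first argument,
in which the monomials are orthogonal and $\|z^\alpha\|^2=\alpha!$. The adjoint
of multiplication by $f$ is the differential operator $f^*=\bar f(\partial)$.
For linear forms $u_a,v_b$, the product rule gives
\begin{equation}\label{eq:wick}
\ip{u_1\cdots u_n}{v_1\cdots v_n}=\per\bigl(\ip{u_a}{v_b}\bigr)_{a,b=1}^n.
\end{equation}
Leibniz's formula
$g^*(fP)=\sum_\alpha(\partial^\alpha f)\,(\partial^\alpha g)^*P/\alpha!$
gives the identity of Reznick and of Beauzamy and
D\'egot~\cite{reznick,beauzamy}:
\begin{equation}\label{eq:identity}
\ip{fP}{gP}=\sum_\alpha\frac1{\alpha!}
\ip{(\partial^\alpha g)^*P}{(\partial^\alpha f)^*P}.
\end{equation}
If $f$ and $g$ are homogeneous of the same degree $n$, the terms with
$|\alpha|=n$ add up to $\ip fg\|P\|^2$. Hence
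\begin{equation}\label{eq:D}
D(f,P):=\|fP\|^2-\|f\|^2\|P\|^2
=\sum_{|\alpha|<n}\frac{\|(\partial^\alpha f)^*P\|^2}{\alpha!},
\end{equation}
and Cauchy--Schwarz applied to the other terms yields
\begin{equation}\label{eq:cross}
\bigl|\ip{fP}{gP}-\ip fg\|P\|^2\bigr|\le\sqrt{D(f,P)D(g,P)}.
\end{equation}
In particular, for homogeneous $f$ we have Bombieri's inequality
\begin{equation}\label{eq:bombieri}
\|fP\|\ge\|f\|\,\|P\|,
\end{equation}
which for products of linear forms is Lieb's inequality~\cite{lieb}. We need one
further published estimate.

\begin{lemma}[Carlen, Lieb and Loss~\cite{cll}]\label{lem:cll}
Every complex $k\times k$ matrix $X=(x_{ab})$ satisfies
\[
|\per X|^2\le\frac{(k!)^2}{k^k}\prod_{a=1}^k\sum_{b=1}^k|x_{ab}|^2.
\]
\end{lemma}

Write $A$ as the Gram matrix of $mk$ linear forms, and let $f_i$ be the product
of the $k$ forms in the $i$th block. By~\eqref{eq:wick},
$G_{ij}=\ip{f_i}{f_j}$ and $\per A=\|f_1\cdots f_m\|^2$. If $A$ has a zero row,
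some $f_i$ vanishes and all three quantities in~\eqref{eq:main} are zero.
Otherwise, rescaling each $f_i$ to have norm one divides all three by $\Delta$.
From now on we therefore assume that
\[
\|f_i\|=1,\qquad\Delta=1,\qquad c_{ij}=|\ip{f_i}{f_j}|\quad(i\ne j).
\]
For $I\subseteq[m]$, let $G[I]$ be the corresponding principal submatrix, and put
\[
f_I=\prod_{i\in I}f_i,\qquad p_I=\lambda(G[I]),\qquad
F=f_{[m]},\qquad p=p_{[m]},
\]
with $f_\varnothing=1$ and $p_\varnothing=1$. The inequality to be proved is
$p\le\|F\|^2$.

\section{The upper bounds}

A \emph{cycle} will mean a cyclic permutation $\omega=(i_1\,\cdots\,i_\ell)$ of
length $\ell\ge2$. We also write $\omega$ for its support, and put
$c(\omega)=c_{i_1i_2}c_{i_2i_3}\cdots c_{i_\ell i_1}$.

\begin{lemma}[Deleting a block]\label{lem:delete}
Let $i\in I\subseteq[m]$ and $J=I\setminus\{i\}$. Then $p_J\le p_I$, and
\begin{align}
p_I-p_J&\le\Bigl(\sum_{a\in J}c_{ia}\sqrt{p_{J\setminus\{a\}}}\Bigr)^2,
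\label{eq:delete-square}\\
p_I-p_J&\le\sum_{\omega:\ i\in\omega\subseteq I}c(\omega)\,p_{I\setminus\omega}.
\label{eq:delete-cycle}
\end{align}
\end{lemma}

\begin{proof}
The matrix $\Pi(G[I])$ is the Gram matrix of the tensors
$f_{\pi(1)}\otimes\cdots\otimes f_{\pi(|I|)}$, where $\pi$ runs over the
orderings of $I$, and $p_I$ is its operator norm. Attach to the entry
$(\pi,\pi')$ the permutation $\sigma=\pi'\pi^{-1}$ of $I$. The entries with
$\sigma(i)=i$ form a direct sum of copies of $\Pi(G[J])$, one for each position
of $i$. Each copy is a principal submatrix, so $p_J\le p_I$.

Fix $a,b\in J$, possibly equal, and keep only the entries with $\sigma(a)=i$
and $\sigma(i)=b$. Group the rows by the positions of $(a,i)$ and the columns
by the positions of $(i,b)$. The result is a direct sum of copies of
$G_{ai}G_{ib}M$, where $M$ is the matrix of inner products between the tensors
for $J\setminus\{a\}$ and those for $J\setminus\{b\}$. The operator norm of $M$
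is at most $(p_{J\setminus\{a\}}p_{J\setminus\{b\}})^{1/2}$. Summing over $a,b$
proves~\eqref{eq:delete-square}.

Now keep instead the entries for which the cycle of $\sigma$ through $i$ is a
given $\omega$. After grouping by the positions of the elements of $\omega$,
they form a direct sum of copies of $\Pi(G[I\setminus\omega])$ times a scalar
of modulus $c(\omega)$. Summing over $\omega$ proves~\eqref{eq:delete-cycle}.
\end{proof}

By monotonicity,~\eqref{eq:delete-square} gives $p_I\le(1+r^2)p_J$. Thus
\begin{equation}\label{eq:cost}
p\le(1+r^2)^{|I|}\,p_{[m]\setminus I}\qquad(I\subseteq[m]).
\end{equation}
In the same way,~\eqref{eq:delete-cycle} gives
$p_{[i]}\le p_{[i-1]}\bigl(1+\sum_{\max\omega=i}c(\omega)\bigr)$. The symmetric
matrix $C=(c_{ij})$ has operator norm at most $r$, so
$\tr C^\ell\le sr^{\ell-2}$. For $r<1$ we obtain
\begin{equation}\label{eq:upper}
\log p\le\sum_\omega c(\omega)\le\sum_{\ell\ge2}\frac{\tr C^\ell}{\ell}
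\le\frac{s}{2(1-r)}.
\end{equation}
This is the upper estimate in~\eqref{eq:bounds}.

\section{The lower bounds}

\subsection{Pairs and clusters}

We first record a quantitative two-block inequality; see~\cite{lieb,tubbenhauer}
for earlier two-block estimates. For $i\ne j$ and $0\le n\le k$, put
\[
R_n(i,j)=\sum_{|\alpha|=|\beta|=n}
\frac{|\ip{\partial^\alpha f_i}{\partial^\beta f_j}|^2}{\alpha!\,\beta!}.
\]

\begin{lemma}[Pairs]\label{lem:pair}
For $i\ne j$ we have $R_n(i,j)\ge\binom knc_{ij}^2$, and
\begin{equation}\label{eq:pair}
\|f_if_j\|^2=1+\sum_{n=0}^{k-1}R_n(i,j)\ge1+(2^k-1)c_{ij}^2\ge2^kc_{ij}^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ have entries
$\ip{\partial^\alpha f_i}{\partial^\beta f_j}/\sqrt{\alpha!\beta!}$ for
$|\alpha|=|\beta|=n$. The operator
$\sum_{|\alpha|=n}z^\alpha\partial^\alpha/\alpha!$ acts as the scalar
$\binom kn$ in degree $k$, so $\tr M=\binom kn\ip{f_i}{f_j}$. Every
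$\partial^\alpha f_i$ is a linear combination of products of $k-n$ of the factors
of $f_i$, so $M$ has rank at most $\binom kn$. The first claim follows from
$|\tr M|^2\le\operatorname{rank}(M)\|M\|_F^2$, where $\|\cdot\|_F$ is the
Frobenius norm. For the identity in~\eqref{eq:pair}, take $f=f_i$ and $P=f_j$
in~\eqref{eq:D}, and expand $(\partial^\alpha f_i)^*f_j$ in monomials using
$\ip{(\partial^\alpha f_i)^*f_j}{z^\beta}=\ip{\partial^\beta f_j}{\partial^\alpha f_i}$.
\end{proof}

The next lemma evaluates a product at a Gaussian point and averages the
logarithm, a device used for permanents by Anari, Gurvits, Oveis Gharan and
Saberi~\cite{agos}. Let $\gamma$ be Euler's constant, and put
\[
L_k=e^{1+\gamma}\,\frac{(k!)^{2/k}}k.
\]
Since $(k!)^2\ge k^k$, we have $L_k>1$.

\begin{lemma}[Clusters]\label{lem:cluster}
For every $j\in[m]$ and every $I\subseteq[m]$ with $|I|=n\ge1$,
\begin{equation}\label{eq:cluster}
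\|f_I\|^2\ge\Bigl(\frac n{L_k}\Bigr)^{kn}\prod_{i\in I}|\ip{f_i}{f_j}|^2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the right side is positive. By~\eqref{eq:bombieri},
$f_j=\kappa v_1\cdots v_k$ with linear forms $v_b$ of norm one and
$|\kappa|\le1$. Choose unit vectors $x_b\in\mathbb C^d$ such that
$u(x_b)=\ip u{v_b}$ for every linear form $u$. Let $z=\sum_b\zeta_bx_b$, where
the $\zeta_b$ are independent standard complex Gaussian variables. Then
$\E|z|^2=k$, and $u(z)$ is a complex Gaussian variable of variance
$\sum_b|\ip u{v_b}|^2$. Write $f_i=u_1\cdots u_k$. Since
$\E\log|\zeta_1|^2=-\gamma$, equation~\eqref{eq:wick} and Lemma~\ref{lem:cll} give
\[
\E\log|f_i(z)|^2=\sum_a\log\sum_b|\ip{u_a}{v_b}|^2-k\gamma
\ge\log|\ip{f_i}{f_j}|^2+k-k\log L_k.
\]
The polynomial $f_I$ is homogeneous of degree $N=nk$, so Cauchy--Schwarz gives
$|f_I(z)|^2\le\|f_I\|^2|z|^{2N}/N!$. Take logarithms and expectations. With
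$N!\ge(N/e)^N$ and $\E\log|z|^2\le\log k$, this yields
\[
\log\|f_I\|^2\ge N(\log n-1)+\sum_{i\in I}\E\log|f_i(z)|^2.
\]
The two displays imply~\eqref{eq:cluster}.
\end{proof}

\subsection{An interpolation inequality}

All random polynomials below take finitely many values.

\begin{lemma}[Interpolation]\label{lem:interpolation}
Let $g_1,\ldots,g_m,h_1,\ldots,h_m$ be independent random homogeneous
polynomials of norm one, with all the $g_i$ of one fixed positive degree. Suppose
that, for every $i$ and every polynomial $P$,
\begin{equation}\label{eq:hypothesis}
\E D(h_i,P)\le\tfrac12\,\E\bigl(D(g_i,P)-\|g_i^*P\|^2\bigr).
\end{equation}
Put $b_{ii}=0$ and $b_{ij}=(\E|\ip{g_i}{g_j}|^2)^{1/2}$ for $i\ne j$. Let
$a=(a_{ij})$ be symmetric, with $0\le a_{ij}\le b_{ij}$ and with all row sums at
most $\delta\le1/100$. Then
\begin{equation}\label{eq:interpolation}
\log\frac{\E\|g_1\cdots g_m\|^2}{\E\|h_1\cdots h_m\|^2}
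\ge\frac{1-10\sqrt\delta}2\sum_{i,j}a_{ij}b_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $\delta>0$.

\emph{Step 1: choice of the weights.}
Replace $a$ by a maximizer of
\[
V(a)=\sum_{i,j}(2a_{ij}b_{ij}-a_{ij}^2)
\]
among all symmetric nonnegative matrices with zero diagonal and row sums at most
$\delta$, and write $V$ for the maximum. The sum in~\eqref{eq:interpolation} for
the original matrix is at most $V$, so it suffices to
prove~\eqref{eq:interpolation} with $V$ in its place. The maximizer satisfies
$a_{ij}\le b_{ij}$, since otherwise truncation would increase $V(a)$. Hence
$\|a\|_F^2\le V$. The off-diagonal part $a'$ of $a^2/\delta$ is also admissible,
and $\|a'\|_F\le\|a\|_F$ because $a$ has operator norm at most $\delta$.
From $V(a')\le V$ we get $\sum a'_{il}b_{il}\le V$, that is,
\begin{equation}\label{eq:triangles}
\sum_{i,j,l}a_{ij}a_{lj}b_{il}\le\delta V.
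\end{equation}

\emph{Step 2: the path.}
For $0\le t\le1$, let $\varepsilon_1,\ldots,\varepsilon_m$ be Bernoulli variables
of mean $t$, independent of each other and of the polynomials. Put $q_i=g_i$ if
$\varepsilon_i=1$ and $q_i=h_i$ otherwise. A superscript will list omitted
indices, so that $Ii$ means $I\cup\{i\}$; an empty superscript is dropped. Define
\[
Q^I=\prod_{l\notin I}q_l,\qquad Z^I=\E\|Q^I\|^2,\qquad
U_i^I=\E D(g_i,Q^{Ii})\quad(i\notin I).
\]
The left side of~\eqref{eq:interpolation} is $\log Z(1)-\log Z(0)$. The
derivative of $Z$ with respect to $t$ is
$Z'=\sum_j\E\bigl(D(g_j,Q^j)-D(h_j,Q^j)\bigr)$. By~\eqref{eq:D},
$D(g_j,P)\ge\|g_j^*P\|^2$, so~\eqref{eq:hypothesis} gives both
\begin{equation}\label{eq:derivative}
U:=\sum_jU_j\le2Z'
\qquad\text{and}\qquad
\sum_j\E\|g_j^*Q^j\|^2\le Z'.
\end{equation}

\emph{Step 3: omitting two or three factors.}
Let $t<1$ and $\tau=(1-t)/2$. By~\eqref{eq:hypothesis},
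\begin{equation}\label{eq:omit-one}
0\le Z^I-Z^{Ii}=\E D(q_i,Q^{Ii})\le(1-\tau)U_i^I.
\end{equation}
For distinct $i,j\notin I$, inequality~\eqref{eq:bombieri} gives
$\|g_iQ^{Iij}\|\le\|g_iQ^{Ii}\|$, and therefore
$Z^{Iij}+U_i^{Ij}\le Z^{Ii}+U_i^I$. By~\eqref{eq:omit-one},
$U_i^{Ij}\le U_i^I+(1-\tau)U_j^{Ii}$. Adding the same inequality with $i$ and $j$
exchanged shows that
\[
\tau\,(U_i^{Ij}+U_j^{Ii})\le U_i^I+U_j^I.
\]
Take $I=\varnothing$ and then $I=\{j\}$. Together with
$Z-Z^{ij}\le U_i+(1-\tau)U_j^i$, this gives, for distinct $i,j,l$,
\begin{equation}\label{eq:omit}
U_i^j+U_j^i\le\frac{U_i+U_j}\tau,\qquad
Z-Z^{ij}\le\frac{U_i+U_j}\tau,\qquad
U_i^{jl}+U_l^{ij}\le\frac{U_i+U_l+2U_j}{\tau^2}.
\end{equation}

\emph{Step 4: a test polynomial.}
Put $\xi_{ij}=(a_{ij}/b_{ij})\ip{g_i}{g_j}$, with $\xi_{ij}=0$ when $b_{ij}=0$.
Then $\E|\xi_{ij}|^2=a_{ij}^2$ and
$\E\,\overline{\xi_{ij}}\ip{g_i}{g_j}=a_{ij}b_{ij}$. Define
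\[
T_j=\sum_{i\ne j}\varepsilon_i\xi_{ij}Q^{ij}.
\]
When $\varepsilon_i=1$, we have
$\ip{g_j^*Q^j}{Q^{ij}}=\ip{g_iQ^{ij}}{g_jQ^{ij}}$. Condition on $Q^{ij}=P$.
By~\eqref{eq:cross} and independence, this inner product differs from
$\ip{g_i}{g_j}\|P\|^2$ by a random variable whose $L^2$ norm is at most
\begin{equation}\label{eq:error}
\bigl(\E D(g_i,P)\,\E D(g_j,P)\bigr)^{1/2}
\le\tfrac12\bigl(\E D(g_i,P)+\E D(g_j,P)\bigr).
\end{equation}
Cauchy--Schwarz now gives
\begin{equation}\label{eq:linear}
2\operatorname{Re}\E\ip{g_j^*Q^j}{T_j}
\ge t\sum_{i\ne j}\bigl(2a_{ij}b_{ij}Z^{ij}-a_{ij}(U_i^j+U_j^i)\bigr).
\end{equation}

In the expansion of $\E\|T_j\|^2$, the diagonal term with index $i$ is
$ta_{ij}^2Z^{ij}$. The term with distinct indices $i,l$ is
\[
t^2\,\E\,\xi_{ij}\overline{\xi_{lj}}\ip{g_lQ^{ijl}}{g_iQ^{ijl}}.
\]
For independent random variables $X,Y,W$, two applications of Cauchy--Schwarz give
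\[
\E|\phi_1(X,Y)\phi_2(W,Y)\phi_3(X,W)|
\le\|\phi_1\|_{L^2}\|\phi_2\|_{L^2}\|\phi_3\|_{L^2}.
\]
Apply this to $g_i,g_j,g_l$, conditionally on $Q^{ijl}$, and estimate the third
factor as in~\eqref{eq:error}. Since $Z^{ijl}\le Z$, we obtain
\begin{equation}\label{eq:quadratic}
\E\|T_j\|^2\le t\sum_{i\ne j}a_{ij}^2Z^{ij}
+t^2\sum_{\substack{i,l\ne j\\ i\ne l}}a_{ij}a_{lj}
\Bigl(b_{il}Z+\frac{U_i^{jl}+U_l^{ij}}2\Bigr).
\end{equation}

\emph{Step 5: integration.}
Insert~\eqref{eq:linear} and~\eqref{eq:quadratic} into
$\|g_j^*Q^j\|^2\ge2\operatorname{Re}\ip{g_j^*Q^j}{T_j}-\|T_j\|^2$ and sum
over~$j$. Use~\eqref{eq:triangles}, \eqref{eq:derivative}
and~\eqref{eq:omit}, and note that $0\le2a_{ij}b_{ij}-a_{ij}^2\le2a_{ij}$.
This gives
\[
\begin{aligned}
Z'&\ge t(1-\delta)VZ-\frac3\tau\sum_{i,j}a_{ij}(U_i+U_j)
-\frac1{2\tau^2}\sum_{i,j,l}a_{ij}a_{lj}(U_i+U_l+2U_j)\\
&\ge t(1-\delta)VZ-\Bigl(\frac{6\delta}\tau+\frac{2\delta^2}{\tau^2}\Bigr)U.
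\end{aligned}
\]
Put $y=6\delta/\tau=12\delta/(1-t)$. Since $U\le2Z'$, it follows that
$(1+y)^2Z'\ge t(1-\delta)VZ$. Finally,
$(1+y)^{-2}\ge1-2y/(1+y)\ge1-\sqrt y$ and $\int_0^1t(1-t)^{-1/2}\,dt=4/3$. Hence
\[
\log\frac{Z(1)}{Z(0)}\ge\frac V2(1-\delta)\Bigl(1-\frac83\sqrt{12\delta}\Bigr)
\ge\frac V2(1-10\sqrt\delta),
\]
because $\frac83\sqrt{12}<9.3$ and $\delta\le\sqrt\delta/10$.
\end{proof}

\subsection{Small row sums}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
We use Lemma~\ref{lem:interpolation} twice, to pass from degree $k$ to degree one
and then to degree zero. Choose independent random linear forms $u_i$ as follows.
Pick $\alpha$ with $|\alpha|=k-1$ with probability
$\|\partial^\alpha f_i\|^2/(k\,\alpha!)$, and let
$u_i=\partial^\alpha f_i/\|\partial^\alpha f_i\|$. These probabilities sum to one
by the trace computation in Lemma~\ref{lem:pair}. As $k\ge2$,
equation~\eqref{eq:D} gives
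\[
\E D(u_i,P)=\frac1k\sum_{|\alpha|=k-1}
\frac{\|(\partial^\alpha f_i)^*P\|^2}{\alpha!}
\le\frac12\bigl(D(f_i,P)-\|f_i^*P\|^2\bigr).
\]
Thus Lemma~\ref{lem:interpolation} applies with $g_i=f_i$, $h_i=u_i$,
$a_{ij}=c_{ij}$ and $\delta=r$, and it gives
\[
\log\|F\|^2-\log\E\|u_1\cdots u_m\|^2\ge(1-10\sqrt r)\,\frac s2.
\]
By Lemma~\ref{lem:pair}, $\E|\ip{u_i}{u_j}|^2=R_{k-1}(i,j)/k^2\ge c_{ij}^2/k$ for
$i\ne j$. Since $D(1,P)=0$, Lemma~\ref{lem:interpolation} also applies with
$g_i=u_i$, $h_i=1$, $a_{ij}=c_{ij}/\sqrt k$ and $\delta=r$, and it gives
\[
\log\E\|u_1\cdots u_m\|^2\ge(1-10\sqrt r)\,\frac s{2k}.
\]
Adding these two inequalities proves the lower estimate in~\eqref{eq:bounds}.
The upper estimate is~\eqref{eq:upper}. If $0<r\le(16k)^{-2}$, then $s>0$ and
\[
(1-10\sqrt r)(1-r)\ge1-\frac5{8k}-\frac1{256k^2}>1-\frac2{3k}\ge\frac k{k+1},
\]
so the lower estimate strictly exceeds the upper one.
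\end{proof}

\section{The reduction and final proofs}

\subsection{Reduction to small row sums}

Both inductions will lead to the condition
\begin{equation}\label{eq:critical}
p_{[m]\setminus I}\le\frac p{\|f_I\|^2}
\qquad\text{for every nonempty }I\subseteq[m].
\end{equation}
We show that it bounds $r$ independently of $m$. For $k\ge3$, put
\[
M_k=\frac{kL_k}{k-2},\qquad B_k=M_k^{k/(k-2)}.
\]

\begin{lemma}\label{lem:rows}
If $k\ge3$ and~\eqref{eq:critical} holds, then for every $j$ and every
$0<\theta\le1$,
\begin{equation}\label{eq:rows}
\sum_i\min\{c_{ij},\theta^{k/2}\}\le\theta^{k/2}\Bigl(\frac{B_k}\theta-1\Bigr).
\end{equation}
In particular, $r<B_k$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cost} and~\eqref{eq:critical}, $\|f_I\|^2\le(1+r^2)^{|I|}$ for every
$I$. Fix $j$ and arrange the numbers $|\ip{f_i}{f_j}|$, $i\in[m]$, in the order
$1=x_1\ge x_2\ge\cdots\ge x_m$, with $i=j$ first. Lemma~\ref{lem:cluster}, applied
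to the first $n$ indices, gives $(n/L_k)^kx_n^2\le1+r^2$. Thus
$x_n\le(L/n)^{k/2}$, where $L=L_k(1+r^2)^{1/k}>1$. The left side
of~\eqref{eq:rows} is therefore at most
\[
\int_1^\infty\min\{\theta,L/x\}^{k/2}\,dx
=\theta^{k/2}\Bigl(\frac B\theta-1\Bigr),
\qquad B=M_k(1+r^2)^{1/k}.
\]
Taking $\theta=1$ and maximizing over $j$ gives $1+r\le B$. Hence
$B\le M_kB^{2/k}$, and so $B\le B_k$.
\end{proof}

The constant $B_k$ satisfies
\begin{equation}\label{eq:B}
B_k\le1.905\,k\qquad(k\ge12).
\end{equation}
Indeed, $(k!/k^k)^{1/k}$ is the geometric mean of the first $k$ terms of the
decreasing sequence $(1-1/n)^{n-1}$, whose first term is read as one. Therefore
\[
\frac{M_k}k=\frac k{k-2}\,e^{1+\gamma}\Bigl(\frac{k!}{k^k}\Bigr)^{2/k}
\]
decreases with $k$. Its value at $k=12$ is $1.1285\ldots<1.129$. The factor
$(1.129k)^{2/(k-2)}$ also decreases for $k\ge12$, and its value at $k=12$ is
$1.6841\ldots<1.685$. As $1.129\cdot1.685<1.905$, this proves~\eqref{eq:B}.

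\begin{lemma}\label{lem:small}
If $k\ge12$ and~\eqref{eq:critical} holds, then $r\le(16k)^{-2}$.
\end{lemma}

\begin{proof}
Assume $r>0$, and put
\[
c=\max_{i,j}c_{ij},\qquad w_{ij}=\frac{c_{ij}}{\|f_if_j\|},\qquad
\rho=\max_j\sum_iw_{ij}.
\]
By Lemma~\ref{lem:pair}, $w_{ij}\le\min\{c_{ij},2^{-k/2}\}$. Hence $\rho\le r$,
and~\eqref{eq:rows} with $\theta=1/2$ gives
\[
\rho\le(3.81k-1)2^{-k/2}\le\frac{44.72}{64}<0.7.
\]

Let $i\in I\subseteq[m]$. By monotonicity and~\eqref{eq:critical},
$p_{I\setminus J}\le p/\|f_J\|^2$ for every nonempty $J\subseteq I$. Taking
$J=\{i,a\}$ in~\eqref{eq:delete-square} gives
$p_I-p_{I\setminus\{i\}}\le\rho^2p$. For a second bound, let
$\omega=(i_1\,\cdots\,i_\ell)$ be a cycle with $i_1=i$. The edges of the path
$i_1,\ldots,i_\ell$ split into two matchings. Applying~\eqref{eq:bombieri} to each
and multiplying, we find that
\[
\|f_\omega\|^2\ge\prod_{n=1}^{\ell-1}\|f_{i_n}f_{i_{n+1}}\|,
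\qquad\text{so}\qquad
\frac{c(\omega)}{\|f_\omega\|^2}\le c\prod_{n=1}^{\ell-1}w_{i_ni_{n+1}}.
\]
Summed over the cycles of length $\ell$ through $i$, the last expression is at
most $c\rho^{\ell-1}$. Using~\eqref{eq:delete-cycle} and the first bound, we
conclude that
\[
p_I-p_{I\setminus\{i\}}\le\eta p,\qquad
\eta=\min\Bigl\{\rho^2,\frac{c\rho}{1-\rho}\Bigr\}<0.49.
\]
Choose $i,j$ with $c_{ij}=c$. Deleting them in turn gives
$p_{[m]\setminus\{i,j\}}\ge(1-2\eta)p$. By~\eqref{eq:critical}
and~\eqref{eq:pair},
\begin{equation}\label{eq:bootstrap}
1+(2^k-1)c^2\le\frac1{1-2\eta}.
\end{equation}

First,~\eqref{eq:bootstrap} gives $2^kc^2\le50$, so $c<1/9$ and
$1-\rho-2c\rho>1/7$. The second term in the definition of $\eta$ now
turns~\eqref{eq:bootstrap} into
\[
(2^k-1)c\le\frac{2\rho}{1-\rho-2c\rho}.
\]
The right side is less than $10$, so $c<1/400$. The denominator then exceeds
$2/7$, and
\[
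(2^k-1)c\le7\rho\le7r.
\]
Put $\theta=c^{2/k}$. By~\eqref{eq:rows} and~\eqref{eq:B},
$r\le2kc/\theta=2k\theta^{k/2-1}$. Consequently
\[
\theta\le\frac{14k}{2^k-1}\le\frac{168}{4095}<\frac1{24},
\qquad
r\le2k\cdot24^{1-k/2}\le\frac1{(16k)^2}.
\]
The last step is the inequality $512k^3\le24^{k/2-1}$. It holds for $k=12$, and
the ratio of its right side to its left side increases from there.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Matrices with a zero row were treated in Section~2. We show by induction on $m$
that $p\le\|F\|^2$, with strict inequality when $r>0$. If $r=0$, as happens for
$m=1$, then $G$ is the identity matrix and $p=1\le\|F\|^2$
by~\eqref{eq:bombieri}. Suppose that $r>0$ and $p\ge\|F\|^2$. For nonempty $I$,
the induction hypothesis and~\eqref{eq:bombieri} give
\[
p_{[m]\setminus I}\le\|f_{[m]\setminus I}\|^2
\le\frac{\|F\|^2}{\|f_I\|^2}\le\frac p{\|f_I\|^2}.
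\]
This is~\eqref{eq:critical}. Lemma~\ref{lem:small} shows that $r\le(16k)^{-2}$,
and then Theorem~\ref{thm:bounds} gives $p<\|F\|^2$, a contradiction.

Now suppose that $p=\|F\|^2$. Then $r=0$ and $\|F\|=1$. By~\eqref{eq:bombieri}
and~\eqref{eq:pair}, $R_{k-1}(i,j)=0$ for all $i\ne j$. Thus the spaces
$W_i=\operatorname{span}\{\partial^\alpha f_i:|\alpha|=k-1\}$ are pairwise
orthogonal. If a linear form $u$ is orthogonal to $W_i$, then every derivative of
$u^*f_i$ of order $k-1$ vanishes, so $u^*f_i=0$. In orthonormal coordinates that
include a multiple of $u$, the polynomial $f_i$ does not involve that coordinate,
and neither does any of its factors. Every linear factor of $f_i$ therefore lies
in $W_i$, and $A_{ij}=0$ for $i\ne j$. Conversely, for block diagonal $A$ all three
quantities in~\eqref{eq:main} equal $\prod_i\per A_{ii}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
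Since $\|F\|\ge1$, Theorem~\ref{thm:main} covers $k\ge12$, and it is enough to
find a constant for each $k$ with $3\le k\le11$. Choose $\theta\in(0,1]$ with
$B_k\theta^{k/2-1}\le1/2$, and put
\[
K=1600B_k\bigl(1+\theta^{-k}\log(1+B_k^2)\bigr)>1.
\]
Take a counterexample with $m$ least, so that $p>\|F\|^{2K}$. For nonempty $I$,
\[
p_{[m]\setminus I}\le\|f_{[m]\setminus I}\|^{2K}\le p/\|f_I\|^{2K}\le p/\|f_I\|^2,
\]
and Lemma~\ref{lem:rows} applies. Let $I$ be the set of indices $i$ such that
$c_{ij}>\theta^{k/2}$ for some $j$. Then $|I|\le s\theta^{-k}$.
By~\eqref{eq:rows}, the rows of $C$ outside $I$ have sums at most $1/2$, so
$\log p_{[m]\setminus I}\le s$ by~\eqref{eq:upper}. Now~\eqref{eq:cost} gives
\[
\log p\le\bigl(1+\theta^{-k}\log(1+B_k^2)\bigr)s.
\]
Lemma~\ref{lem:interpolation} with $g_i=f_i$, $h_i=1$, $a_{ij}=c_{ij}/(400B_k)$
and $\delta=1/400$ gives $\log\|F\|^2\ge s/(1600B_k)$. Hence $p\le\|F\|^{2K}$,
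a contradiction.
\end{proof}

\end{document}
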